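\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\dx}{\,dx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of two traveling waves of DNLS]
{A short proof of the stability of the sum of two traveling waves for
the derivative Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem, due to Miao, Tang and Xu and to
Le Coz and Wu, that the sum of two well separated traveling waves of the
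derivative nonlinear Schr\"odinger equation is stable in the energy
space. We localize mass and momentum by weights depending only on $x/t$.
An exact identity shows that an open set of linear combinations of the
localized quantities is almost monotone. A quadratic penalty can
therefore be added to the action, and the theorem follows from one
coercive Lyapunov functional. Frequencies and speeds are not modulated.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the derivative nonlinear Schr\"odinger
equation (DNLS)
\[
 i\partial_tv+\partial_x^2v+i\partial_x(|v|^2v)=0,\qquad (t,x)\in\R^2,
\]
a model from plasma physics. Following \cite{MTX}, we use the unknown
$u=v\exp(\frac{3i}{4}\int_{-\infty}^x|v|^2)$, for which the Cauchy
problem reads
\begin{equation}\label{DNLS}
\left\{
\begin{aligned}
&i\partial_tu+\partial_x^2u+\frac i2|u|^2\partial_xu
 -\frac i2u^2\partial_x\bar u+\frac3{16}|u|^4u=0,\\
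&u(0)=u_0\in H^1(\R).
\end{aligned}
\right.
\end{equation}
In terms of the densities
\[
 m(u)=\tfrac12|u|^2,\qquad j(u)=\Im(\bar u\,\partial_xu),\qquad
 p(u)=-\tfrac12j(u)+\tfrac18|u|^4,
\]
the mass, the momentum and the energy are
\[
 M(u)=\int m(u)\dx,\quad P(u)=\int p(u)\dx,\quad
 E(u)=\int\Big(\tfrac12|\partial_xu|^2-\tfrac1{32}|u|^6\Big)\dx .
\]
We take the local theory from Hayashi and Ozawa.

\begin{theorem}[\cite{HO,Oz}]\label{thm:lwp}
Every $u_0\in H^1(\R)$ gives rise to a unique maximal solution of
\eqref{DNLS} in
$C((T_-,T_+);H^1)\cap L^4_{\rm loc}((T_-,T_+);W^{1,\infty})$. It
conserves $M$, $P$ and $E$. If $T_+<\infty$, then
$\|u(t)\|_{H^1}\to\infty$ as $t\uparrow T_+$.
\end{theorem}

For $c^2<4\omega$, equation \eqref{DNLS} has the traveling wave
$e^{i\omega t}\varphi_{\omega,c}(x-ct)$, see \cite{KN,CO}, where
\begin{equation}\label{profile}
 \varphi_{\omega,c}=e^{icx/2}\phi_{\omega,c},\qquad
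 \phi_{\omega,c}(x)=\Big(\frac{4\kappa^2}{\sqrt\omega\cosh(2\kappa x)-c/2}\Big)^{1/2},
 \qquad \kappa=\sqrt{\omega-\frac{c^2}4}.
\end{equation}
Colin and Ohta \cite{CO}, extending work of Guo and Wu \cite{GW}, showed
that all these waves are orbitally stable. Stability of a sum of two
waves was proved by Miao, Tang and Xu \cite{MTX}. Independently, Le Coz
and Wu \cite{LW} treated any finite number of waves, in another gauge.
Tang and Xu \cite{TX} later considered the generalized DNLS. Our purpose
is to give a simpler proof of the following result.

\begin{theorem}\label{thm:main}
Let $(\omega_k,c_k)\in\R^2$, $k=1,2$, be such that
\begin{enumerate}
\item[$(a)$] $c_k^2<4\omega_k$ for $k=1,2$;
\item[$(b)$] $c_1<c_2$;
\item[$(c)$] the number $\sigma=2\,\dfrac{\omega_2-\omega_1}{c_2-c_1}$
satisfies $\max(c_1,0)<\sigma<c_2$.
\end{enumerate}
Write $\varphi_k=\varphi_{\omega_k,c_k}$. There are
$C,\delta_0,\theta_0,L_0>0$ with the following property. Suppose that
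$0<\delta<\delta_0$, $x_2^0-x_1^0>L>L_0$, $\gamma_1^0,\gamma_2^0\in\R$ and
\[
 \Big\|u_0-\sum_{k=1}^2e^{i\gamma_k^0}\varphi_k(\cdot-x_k^0)\Big\|_{H^1}\le\delta .
\]
Then the solution of \eqref{DNLS} exists for all $t\ge0$, and there are
$C^1$ functions $x_k(t),\gamma_k(t)$ such that, for all $t\ge0$,
\[
 \Big\|u(t)-\sum_{k=1}^2e^{i\gamma_k(t)}\varphi_k(\cdot-x_k(t))\Big\|_{H^1}
 \le C\big(\delta+e^{-\theta_0L/2}\big).
\]
The same bound holds for
$|\dot x_k(t)-c_k|+|\dot\gamma_k(t)-\omega_k|$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{thm:main} contains the main result of
\cite[Theorem 1.6]{MTX}, where $c_1>0$ is also assumed. Our hypotheses
are those of \cite{LW} for two waves, so only the proof is new. As in
those papers, the argument concerns $t\ge0$. Existence for $t<0$ follows
from the theorem of Bahouri and Perelman \cite{BP} that all $H^1$
solutions of DNLS are global; we do not use that theorem.

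\item The proofs in \cite{MTX,LW,TX} follow the scheme of Martel, Merle
and Tsai \cite{MMT1,MMT2}. All four parameters of each wave are
modulated. An action localized at scale $\sqrt t$ bounds the remainder in
terms of the variation of the frequencies and speeds. That variation is
then estimated by further monotonicity formulas along lines of different
slopes.

\item We use instead the single functional
\[
 E+\sum_{k=1}^2\Big[\omega_kM_k+c_kP_k
 +K\big(M_k-M(\varphi_k)\big)^2+K\big(P_k-P(\varphi_k)\big)^2\Big],
\]
where $M_k,P_k$ are the mass and momentum localized near the $k$-th wave.
The penalty removes the negative directions of the Hessian, so
$\omega_k,c_k$ can be kept fixed. Although $M_k,P_k$ are not conserved,
differentiating the penalty in time only perturbs the multipliers
$\omega_k,c_k$. Our weights make $\sum_k(a_kM_k+b_kP_k)$ almost
nonincreasing for \emph{all} $(a_k,b_k)$ near $(\omega_k,c_k)$. This is
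read off from one identity by a pointwise sign condition, without
localized Gagliardo--Nirenberg inequalities.

\item Several ingredients are borrowed. The almost monotone combination
of mass and momentum originates in \cite{MMT2}. Its adaptation to DNLS,
including the favorable sign of the quartic term for $\sigma>0$, is in
\cite{MTX,LW}. Quadratic penalties in \emph{conserved} quantities are
classical in stability theory, see \cite{MS,Ch}. Weights depending on
$x/t$ are familiar from propagation estimates in linear scattering
theory \cite{Gr}. Section \ref{sec:lin} is a version of the argument of
Weinstein \cite{We} and Grillakis, Shatah and Strauss \cite{GSS}, which
is also used in \cite{MTX,LW}. Our contribution is the family of weights
in Section \ref{sec:mono} and its use to penalize quantities that are not
conserved.
\end{enumerate}
\end{remark}

The paper is arranged as follows. Section \ref{sec:lin} proves the
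positivity of the linearized operator at one wave. Section \ref{sec:dec}
defines the positions and phases. Section \ref{sec:mono} contains the
monotonicity formula, and Section \ref{sec:stab} proves Theorem
\ref{thm:main}. Apart from Theorem \ref{thm:lwp}, we use only textbook
results.

We regard $H^1=H^1(\R;\mathbb C)$ as a real Hilbert space with norm
$\|\cdot\|$, and write $\langle f,g\rangle=\Re\int f\bar g\dx$. Primes on
functionals denote Fr\'echet derivatives. Constants depend only on
$\omega_1,c_1,\omega_2,c_2$.

\section{The linearized operator at one traveling wave}\label{sec:lin}

Fix $c^2<4\omega$ and omit the subscripts in \eqref{profile}. The
function $\phi$ is positive, $\phi'$ vanishes only at $0$, and $\phi$ and
its derivatives are $O(e^{-\kappa|x|})$. From \eqref{profile} one finds
$(\phi'/\phi)^2=\kappa^2+\frac c4\phi^2-\frac1{16}\phi^4$.
Differentiating gives
$(\phi'/\phi)'=\frac c4\phi^2-\frac18\phi^4=-p(\varphi)$. Adding these
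two identities, and integrating the second, we obtain
\begin{equation}\label{ode}
 -\phi''+\kappa^2\phi+\tfrac c2\phi^3-\tfrac3{16}\phi^5=0,\qquad
 P(\varphi)=2\kappa .
\end{equation}
The action $S=E+\omega M+cP$ satisfies
\[
 S(e^{icx/2}f)=\int\Big(\tfrac12|\partial_xf|^2+\tfrac{\kappa^2}2|f|^2
 +\tfrac c8|f|^4-\tfrac1{32}|f|^6\Big)\dx .
\]
Hence $S'(\varphi)=0$. Let $H=S''(\varphi)$. For
$\eta=e^{icx/2}(\psi_++i\psi_-)$ with $\psi_\pm$ real,
\begin{gather*}
 H(\eta,\eta)=\langle L_+\psi_+,\psi_+\rangle+\langle L_-\psi_-,\psi_-\rangle,\\
 L_+=-\partial_x^2+\kappa^2+\tfrac{3c}2\phi^2-\tfrac{15}{16}\phi^4,\qquad
 L_-=-\partial_x^2+\kappa^2+\tfrac c2\phi^2-\tfrac3{16}\phi^4 .
\end{gather*}
By \eqref{ode}, $L_-\phi=0$ and $L_+\phi'=0$. The vectors $i\varphi$ and
$\varphi'$ correspond to $(\psi_+,\psi_-)=(0,\phi)$ and
$(\phi',\frac c2\phi)$. They are therefore linearly independent and lie
in the kernel of $H$.

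\begin{proposition}\label{prop:one}
Let $\eta\in H^1\setminus\{0\}$ satisfy
\begin{equation}\label{orth}
 M'(\varphi)\eta=P'(\varphi)\eta=0,\qquad
 \langle\eta,i\varphi\rangle=\langle\eta,\varphi'\rangle=0 .
\end{equation}
Then $H(\eta,\eta)>0$.
\end{proposition}

\begin{proof}
The essential spectrum of $L_\pm$ is $[\kappa^2,\infty)$. By Sturm's
oscillation theorem \cite[Section 14]{Wd}, the eigenvalues below it are
simple, and the $n$-th eigenfunction has exactly $n-1$ zeros. So $0$ is
the first eigenvalue of $L_-$ and the second of $L_+$. Consequently, any
subspace on which $H\le0$ has dimension at most three.

Set $Y_1=2\omega\partial_\omega\varphi+c\partial_c\varphi$ and
$Y_2=\partial_c\varphi$. Differentiating $S'(\varphi)=0$ in the
parameters gives
\begin{equation}\label{HY}
 H(Y_1,\cdot)=-2\omega M'(\varphi)-cP'(\varphi),\qquad
 H(Y_2,\cdot)=-P'(\varphi).
\end{equation}
Since
$\varphi_{\lambda^2\omega,\lambda c}(x)=\lambda^{1/2}\varphi(\lambda x)$
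has mass independent of $\lambda$, we have $M'(\varphi)Y_1=0$. From
$P(\varphi)=2\kappa$ we get $P'(\varphi)Y_1=2\kappa$ and
$P'(\varphi)Y_2=-c/(2\kappa)$. Thus
\[
 \det\big(H(Y_l,Y_n)\big)_{l,n=1,2}=
 \det\begin{pmatrix}-2c\kappa&-2\kappa\\-2\kappa&c/(2\kappa)\end{pmatrix}
 =-4\omega<0,
\]
and some $Y\in\operatorname{span}\{Y_1,Y_2\}$ has $H(Y,Y)<0$. By
\eqref{orth} and \eqref{HY}, $H(Y,\eta)=0$.

Suppose that $H(\eta,\eta)\le0$. Then $H\le0$ on
$\operatorname{span}\{\eta,Y,i\varphi,\varphi'\}$. The last three vectors
are independent, so $\eta=sY+\zeta$ with $s\in\R$ and
$\zeta\in\operatorname{span}\{i\varphi,\varphi'\}$. Now $H(Y,\eta)=0$
gives $s=0$, and the last two conditions in \eqref{orth} give $\zeta=0$.
This contradicts $\eta\ne0$.
\end{proof}

\section{Decomposition of the solution near two traveling waves}\label{sec:dec}

From here on, the hypotheses of Theorem \ref{thm:main} are in force. We
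write $\kappa_k,S_k,H_k$ for the objects of Section \ref{sec:lin}
attached to $(\omega_k,c_k)$, and put $\kappa_*=\min(\kappa_1,\kappa_2)$.
Let
\[
 T=\frac{x_2^0-x_1^0}{c_2-c_1}>\frac{L}{c_2-c_1}.
\]
After translating in time and space, we may assume that
\[
 u(T)=u_0,\qquad x_k^0=c_kT\quad(k=1,2).
\]
Thus the initial time is $T$, which is large, and the unperturbed waves
move on the rays $x=c_kt$.

By $(c)$ we can fix $\mu>0$ so small that $\mu<\sigma/2$,
$(c_2-c_1)\mu<\kappa_*^2$, and the intervals
\[
 I_1=[c_1-2\mu,c_1+2\mu],\quad J=[\sigma-\mu,\sigma+\mu],\quad
 I_2=[c_2-2\mu,c_2+2\mu]
\]
are disjoint. They lie in this order from left to right. Put
$\theta=\mu\kappa_*$.

For $z=(x_1,\gamma_1,x_2,\gamma_2)\in\R^4$ and $\eps\in H^1$, define
\[
 R_k=e^{i\gamma_k}\varphi_k(\cdot-x_k),\qquad R=R(z)=R_1+R_2,\qquad
 \Theta(\eps)=\big(\langle\eps,\partial_{z_l}R\rangle\big)_{l=1}^4 .
\]
We call $(t,z)$ \emph{admissible} if $t\ge1$ and $|x_k-c_kt|<\mu t$ for
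$k=1,2$. In that case $|x-x_k|>\mu t$ whenever $x\notin tI_k$, so
\begin{equation}\label{tail}
 R_k,\ \partial_xR_k=O(e^{-\theta t})\quad\text{in }
 (L^2\cap L^\infty)(\R\setminus tI_k).
\end{equation}
In particular, the product of $R_1$ or $\partial_xR_1$ with $R_2$ or
$\partial_xR_2$ is $O(e^{-\theta t})$ in $(L^1\cap L^2)(\R)$.

We choose $z(t)$ by requiring that $\Theta(u-R)$ be constant in time.

\begin{lemma}\label{lem:mod}
Let $\alpha>0$ be sufficiently small, $T$ sufficiently large and
$\delta<\alpha$. There are $T^*\in(T,\infty]$ and
$z\in C^1([T,T^*);\R^4)$ such that, for $T\le t<T^*$, the solution $u(t)$
exists, $(t,z(t))$ is admissible, and $\eps(t)=u(t)-R(z(t))$ satisfies
\begin{gather}
 \|\eps(T)\|\le\delta,\qquad \|\eps(t)\|<\alpha,\qquad
 |\Theta(\eps(t))|\le C\delta,\label{mod1}\\
 |\dot x_k-c_k|+|\dot\gamma_k-\omega_k|\le C\big(\|\eps(t)\|+e^{-\theta t}\big).\label{mod2}
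\end{gather}
Here $C$ is independent of $\alpha,\delta,T$. If
$\sup_{[T,T^*)}\|\eps\|<\alpha$, then $T^*=\infty$.
\end{lemma}

\begin{proof}
Write \eqref{DNLS} as $\partial_tu=N(u)$. The map $N:H^1\to H^{-1}$ is
Lipschitz on bounded sets, so $u$ is $C^1$ with values in $H^{-1}$. Let
$\Omega$ be the set of admissible $(t,z)$ such that $t\ge T$, $u(t)$
exists, and $\eps=u(t)-R(z)$ has $\|\eps\|<\alpha$. This set is
relatively open in $[T,\infty)\times\R^4$. The condition
$\frac d{dt}\Theta(\eps)=0$ is the differential equation
\begin{equation}\label{zode}
 A\dot z=\big(\langle N(u),\partial_{z_l}R\rangle\big)_{l=1}^4,\qquad
 A_{ln}=\langle\partial_{z_l}R,\partial_{z_n}R\rangle
 -\langle\eps,\partial_{z_l}\partial_{z_n}R\rangle .
\end{equation}
On $\Omega$, the matrix $A$ is within $O(\alpha+e^{-\theta T})$ of the
constant block diagonal matrix formed by the Gram matrices of
$(-\varphi_k',i\varphi_k)$. Hence $A^{-1}$ exists and is bounded. The
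coefficients of \eqref{zode} are continuous in $t$ and smooth in $z$. Let
$z(t)$, $T\le t<T^*$, be its maximal solution in $\Omega$ with
$z(T)=(x_1^0,\gamma_1^0,x_2^0,\gamma_2^0)$. Then \eqref{mod1} holds.

Each wave solves \eqref{DNLS}, that is,
$N(R_k)=c_k\partial_{x_k}R+\omega_k\partial_{\gamma_k}R$. By
\eqref{tail},
\[
 N(u)=N(R_1)+N(R_2)+O(\|\eps\|+e^{-\theta t})\quad\text{in }H^{-1}.
\]
The right side of \eqref{zode} is therefore $A$ applied to
$(c_1,\omega_1,c_2,\omega_2)$, up to $O(\|\eps\|+e^{-\theta t})$. This
proves \eqref{mod2}. Integrating from $x_k(T)=c_kT$, we get
\[
 |x_k(t)-c_kt|\le C(\alpha+e^{-\theta T})(t-T)\le\mu t/2 .
\]
Suppose finally that $T^*<\infty$ and $\sup\|\eps\|<\alpha$. Then $u$
extends beyond $T^*$ by Theorem \ref{thm:lwp}, and $(t,z(t))$ converges
to a point of $\Omega$ as $t\uparrow T^*$. This contradicts maximality.
\end{proof}

\section{The monotonicity formula}\label{sec:mono}

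Fix a smooth function $\chi\ge0$, supported in $J$ and symmetric about
$\sigma$, with $\int\chi=1$. Put
$\beta=\int(\xi-\sigma)^2\chi(\xi)\,d\xi>0$. For
$w=(a_1,b_1,a_2,b_2)\in\R^4$, define
\begin{gather*}
 g_w(\xi)=\Big(b_2-b_1+\frac{2(a_2-a_1)-\sigma(b_2-b_1)}{\beta}\,(\xi-\sigma)\Big)\chi(\xi),\\
 a_w(\xi)=a_1+\frac12\int_{-\infty}^\xi s\,g_w(s)\,ds,\qquad
 b_w(\xi)=b_1+\int_{-\infty}^\xi g_w(s)\,ds .
\end{gather*}
Since $\int g_w=b_2-b_1$ and $\frac12\int s\,g_w=a_2-a_1$, we have
\begin{equation}\label{weights}
 (a_w,b_w)=(a_k,b_k)\ \text{ on }I_k,\qquad
 a_w'=\tfrac\xi2g_w,\qquad b_w'=g_w .
\end{equation}
These functions are linear in $w$. We can thus define the localized
masses and momenta $\Q=(M_1,P_1,M_2,P_2)$ by
\[
 w\cdot\Q(t,f)=\int\Big(a_w\big(\tfrac xt\big)\,m(f)
 +b_w\big(\tfrac xt\big)\,p(f)\Big)\dx
 \qquad\text{for all }w\in\R^4 .
\]

\begin{proposition}\label{prop:id}
For every $w\in\R^4$, every $H^1$ solution of \eqref{DNLS} satisfies, for
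$t>0$ and with $\xi=x/t$,
\begin{multline}\label{identity}
 w\cdot\frac d{dt}\Q(t,u(t))
 =-\frac1t\int g_w(\xi)\Big(\Big|\partial_xu-\frac{i\xi}2u\Big|^2
 +\frac{|u|^4}{16}\big(2\xi-|u|^2\big)\Big)\dx\\
 +\frac1{4t^3}\int g_w''(\xi)\,|u|^2\dx .
\end{multline}
\end{proposition}

\begin{proof}
The equation has the form $i\partial_tu+\partial_x^2u=Vu$ with the real
potential $V=j-\frac34m^2$. Therefore
\[
 \partial_tm=-\partial_xj,\qquad
 \partial_tj=\partial_x\big(\partial_x^2m-2|\partial_xu|^2-2Vm\big)+2V\partial_xm .
\]
For $H^1$ solutions these hold in the sense of distributions: mollify the
equation in $x$ and use that $Vu$ is continuous in time with values in
$L^2$. Now $p=-\frac12j+\frac12m^2$, and
$\partial_t(\frac12m^2)=-\partial_x(mj)+j\partial_xm$ because $m$ is
continuous in $H^1$ and $C^1$ in $H^{-1}$. Hence
\[
 \partial_tp=\partial_x\big(|\partial_xu|^2-\tfrac1{16}|u|^6-\tfrac12\partial_x^2m\big).
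\]
All densities here are continuous in time with values in $L^1$. Testing
against the weights shows that the left side of \eqref{identity} equals
\[
 -\frac1t\int\Big(a_w'\,(\xi m-j)
 +b_w'\,\big(\xi p+|\partial_xu|^2-\tfrac1{16}|u|^6\big)\Big)\dx
 +\frac1{2t^3}\int b_w'''\,m\dx .
\]
By \eqref{weights}, the first integrand is $g_w$ times
\[
 |\partial_xu|^2-\xi j+\tfrac{\xi^2}4|u|^2+\tfrac\xi8|u|^4-\tfrac1{16}|u|^6 .
\]
The first three terms add up to $|\partial_xu-\frac{i\xi}2u|^2$.
\end{proof}

Let $w^0=(\omega_1,c_1,\omega_2,c_2)$. The definition of $\sigma$ says
precisely that $g_{w^0}=(c_2-c_1)\chi$.

\begin{corollary}\label{cor:mono}
There are $r,C>0$ such that, if $|w-w^0|\le r$ and $|u(t,x)|^2\le\sigma$
for $x\in tJ$, then
\[
 w\cdot\frac d{dt}\Q(t,u(t))\le\frac C{t^3}\int_{tJ}|u|^2\dx .
\]
\end{corollary}

\begin{proof}
For $w$ near $w^0$, the affine factor in $g_w$ is positive on $J$, so
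$g_w\ge0$. Moreover $2\xi>\sigma$ on $J$. Hence the first term on the
right of \eqref{identity} is nonpositive.
\end{proof}

We also need that the weights $a=a_{w^0}$ and $b=b_{w^0}$ stay in the
region $b^2<4a$. With $h(\xi)=\int_{-\infty}^\xi\chi\in[0,1]$, we have
\[
 b=(1-h)c_1+hc_2,\qquad
 a=(1-h)\omega_1+h\omega_2+\frac{c_2-c_1}2\int_{-\infty}^\xi(s-\sigma)\chi(s)\,ds .
\]
The convexity of $c\mapsto c^2$ and the choice of $\mu$ give
\begin{equation}\label{elliptic}
 a-\tfrac14b^2\ge\kappa_*^2-\tfrac12(c_2-c_1)\mu\ge\tfrac12\kappa_*^2 .
\end{equation}

\section{Stability of the two traveling waves}\label{sec:stab}

Let $\q=(M(\varphi_1),P(\varphi_1),M(\varphi_2),P(\varphi_2))$. For a
constant $K\ge1$ to be fixed in Lemma \ref{lem:coer}, set
\begin{align*}
 W(t,f)&=E(f)+w^0\cdot\Q(t,f)-S_1(\varphi_1)-S_2(\varphi_2),\\
 F(t,f)&=W(t,f)+K\,|\Q(t,f)-\q|^2 .
\end{align*}

\medskip\noindent\textbf{Step 1: Expansion of the functional.}
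Let $(t,z)$ be admissible. The Hessian of $W(t,\cdot)$ at $R=R(z)$ is
$\mathcal H(\eps)=\int(\mathcal T+\mathcal V)\dx$, where
\begin{align*}
 \mathcal T&=\big|\partial_x\eps-\tfrac i2b\,\eps\big|^2+\big(a-\tfrac14b^2\big)|\eps|^2,\\
 \mathcal V&=\big(\tfrac b2|R|^2-\tfrac3{16}|R|^4\big)|\eps|^2
 +\big(b-\tfrac34|R|^2\big)\big(\Re(\bar R\eps)\big)^2,
\end{align*}
and $a,b$ are evaluated at $x/t$. We also put
\[
 \Lambda(\eps)=\big(M'(R_1)\eps,\;P'(R_1)\eps,\;M'(R_2)\eps,\;P'(R_2)\eps\big).
\]

\begin{lemma}\label{lem:exp}
Uniformly for admissible $(t,z)$ and $\|\eps\|\le1$,
\begin{align}
 \Q(t,R+\eps)-\q&=\Lambda(\eps)+O(\|\eps\|^2+e^{-\theta t}),\label{expQ}\\
 F(t,R+\eps)&=\tfrac12\mathcal H(\eps)+K|\Lambda(\eps)|^2
 +O\big(K(\|\eps\|^3+e^{-\theta t})\big).\label{expF}
\end{align}
\end{lemma}

\begin{proof}
The integrands of $E$ and $\Q$ are combinations, with bounded
coefficients, of $|\partial_xf|^2$, $j(f)$, $|f|^2$, $|f|^4$ and $|f|^6$.
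So Taylor's formula in $H^1$ holds with remainders uniform in $(t,z)$.

To evaluate the terms of order zero and one, split the line into $tI_1$,
$tI_2$ and the rest. By \eqref{tail}, at a cost $O(e^{-\theta t})$ we may
replace $R$ by $R_k$ on $tI_k$ and by $0$ on the rest. On $tI_k$ the
weights are the constants in \eqref{weights}. Using \eqref{tail} again,
we extend each integral over $tI_k$ to $\R$. Up to errors
$O(e^{-\theta t})$, in operator norm for the derivatives, we find
\[
 \Q(t,R)=\q,\qquad \Q'(t,R)=\Lambda,\qquad W(t,R)=0,\qquad
 W'(t,R)=\sum_kS_k'(R_k)=0 .
\]
This gives \eqref{expQ} and
$W(t,R+\eps)=\frac12\mathcal H(\eps)+O(\|\eps\|^3+e^{-\theta t})$.
Squaring \eqref{expQ} yields \eqref{expF}.
\end{proof}

\medskip\noindent\textbf{Step 2: Coercivity.}

\begin{lemma}\label{lem:coer}
There is $K\ge1$ such that, for all admissible $(t,z)$ with $t\ge K$ and
all $\eps\in H^1$,
\[
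 \tfrac12\mathcal H(\eps)+K|\Lambda(\eps)|^2+K|\Theta(\eps)|^2\ge K^{-1}\|\eps\|^2 .
\]
\end{lemma}

\begin{proof}
Otherwise the inequality fails with $K=n$ for some admissible $(t_n,z^n)$
and $\eps_n$, where $t_n\ge n$ and $\|\eps_n\|=1$. We mark the
corresponding quantities by an index $n$. Since $\mathcal H_n(\eps_n)$ is
bounded,
\begin{equation}\label{contra}
 \limsup_n\mathcal H_n(\eps_n)\le0,\qquad
 \Lambda_n(\eps_n)\to0,\qquad\Theta_n(\eps_n)\to0 .
\end{equation}
Along a subsequence, $e^{-i\gamma_k^n}\eps_n(\cdot+x_k^n)$ converges to
some $\eta_k$, weakly in $H^1$ and locally uniformly. By \eqref{contra},
$\eta_k$ satisfies \eqref{orth} with $\varphi=\varphi_k$.

Fix $\rho>0$. For large $n$, the window $|x-x_k^n|\le\rho$ lies in
$t_nI_k$. On it $(a,b)=(\omega_k,c_k)$, and the other wave tends to zero
uniformly. Outside the two windows we have $\mathcal T_n\ge0$ and
$|\mathcal V_n|\le Ce^{-2\kappa_*\rho}|\eps_n|^2$. On the windows we use
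weak lower semicontinuity for $\mathcal T_n$ and uniform convergence for
$\mathcal V_n$. Letting $n\to\infty$ and then $\rho\to\infty$, we obtain
\[
 H_1(\eta_1,\eta_1)+H_2(\eta_2,\eta_2)\le\liminf_n\mathcal H_n(\eps_n)\le0 .
\]
Proposition \ref{prop:one} forces $\eta_1=\eta_2=0$. The same splitting
then shows that $\int\mathcal V_n\dx\to0$. But \eqref{elliptic} and the
boundedness of $b$ give $\int\mathcal T_n\dx\ge\nu\|\eps_n\|^2=\nu$ for
some fixed $\nu>0$. This contradicts \eqref{contra}.
\end{proof}

We fix this $K$ and let $z(t)$, $\eps(t)$ and $T^*$ be given by Lemma
\ref{lem:mod}. Below, $\alpha$ is small, $T\ge K$ is large, and the
constants $C$ do not depend on $\alpha,\delta,T$. By \eqref{expF}, Lemma
\ref{lem:coer} and \eqref{mod1},
\begin{equation}\label{lower}
\begin{aligned}
 F(T,u(T))&\le C(\delta^2+e^{-\theta T}),\\
 F(t,u(t))&\ge\frac1{2K}\|\eps(t)\|^2-C(\delta^2+e^{-\theta T}),
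 \qquad T\le t<T^* .
\end{aligned}
\end{equation}
In the second line, the cubic error was absorbed using $\|\eps\|<\alpha$.

\medskip\noindent\textbf{Step 3: Almost monotonicity.}
Since the energy is conserved,
\[
 \frac d{dt}F(t,u(t))=w(t)\cdot\frac d{dt}\Q(t,u(t)),\qquad
 w(t)=w^0+2K\big(\Q(t,u(t))-\q\big).
\]
By \eqref{expQ}, $|w(t)-w^0|\le C(\alpha+e^{-\theta T})\le r$. The
interval $tJ$ meets neither $tI_1$ nor $tI_2$. So \eqref{tail} and the
embedding $H^1\subset L^\infty$ give
$|u|\le C(\alpha+e^{-\theta T})\le\sqrt\sigma$ on $tJ$. We may therefore
apply Corollary \ref{cor:mono} at each time $t$ with $w=w(t)$. Using
\eqref{tail} once more,
\begin{equation}\label{dF}
 \frac d{dt}F(t,u(t))\le\frac C{t^3}\big(\|\eps(t)\|^2+e^{-\theta T}\big),
 \qquad T\le t<T^* .
\end{equation}

\medskip\noindent\textbf{Step 4: End of the proof.}
Fix $\alpha$ small enough for the preceding steps, and let
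$D=\sup_{[T,T^*)}\|\eps\|\le\alpha$. Integrating \eqref{dF} and using
\eqref{lower}, we get
\[
 D^2\le C(\delta^2+e^{-\theta T})+CT^{-2}D^2 .
\]
For large $T$ the last term is absorbed, so
\[
 D\le C(\delta+e^{-\theta T/2}).
\]
Choose $\delta_0<\alpha$ so small and $L_0$ so large that $T$ meets all
the requirements above and the right side is at most $\alpha/2$. Then
$T^*=\infty$ by Lemma \ref{lem:mod}. With $\theta_0=\theta/(c_2-c_1)$ we
have $\theta T>\theta_0L$. Undoing the translations of Section
\ref{sec:dec}, the bound on $D$ and \eqref{mod2} give Theorem
\ref{thm:main}.\qed

\begin{remark}
The argument also covers a single wave with $c^2<4\omega$. Take
$\Q=(M,P)$ and $w^0=(\omega,c)$, delete the second wave, and regard every
$(t,z)$ as admissible. The exponential errors are then absent and $F$ is
conserved. So \eqref{lower} gives $\|\eps(t)\|\le C\delta$ at once, and
$T^*=\infty$. This recovers the stability theorem of \cite{CO}, which is
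also \cite[Theorem 1.4]{MTX}.
\end{remark}

\end{document}
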